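\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of regularity for Hele-Shaw flow]
{A Short Proof of Free Boundary Regularity for Hele-Shaw Flow with Source and Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~P.~Zhang recently showed that non-degenerate solutions of the Hele-Shaw problem with source and drift have $C^1$ free boundaries, provided they are monotone in a wide enough cone. We give a short proof of this theorem that uses only textbook facts about the Laplacian. In a frame moving with the drift, the time integral of the pressure solves the obstacle problem up to a small bounded error, and the maximum principle then controls the second differences of the free boundary. The argument works for cones of any opening and needs no bound on the time derivative. It shows that the free boundary is $C^{1,\alpha}$ in space and $C^1$ in space-time.
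\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Zhang \cite{Z}. Let $d\geq2$ and $\calQ_r:=B_r\times(-r,r)\subset\bbR^d\times\bbR$. We study continuous viscosity solutions $u\geq 0$ in $\calQ_2$ of
\begin{equation}\label{HS}
\left\{\begin{aligned}
-\Delta u&=f &&\text{ in }\{u>0\},\\
u_t&=|\nabla u|^2+b\cdot\nabla u &&\text{ on }\partial\{u>0\}.
\end{aligned}\right.
\end{equation}
The source $f=f(x)\geq0$ is H\"older continuous and the drift $b=b(x)$ is Lipschitz continuous. We write $\Gamma_u$ for the free boundary, and $W_{\theta,-e_d}$ for the cone of vectors that make an angle at most $\theta$ with $-e_d$.

\begin{theorem}{\rm[Regularity of the free boundary]}\label{T.main}
Let $\theta\in(0,\frac\pi2]$ and $\kappa>0$. Let $u$ be a viscosity solution of \eqref{HS} in $\calQ_2$ that is non-decreasing in every direction of $W_{\theta,-e_d}$ and satisfies
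\begin{equation}\label{nondeg}
u(x-se_d,t)\geq\kappa s\quad\text{whenever }(x,t)\in\Gamma_u,\ s>0\text{ and }x-se_d\in B_2 .
\end{equation}
Then near each of its points $(x_0,t_0)$, the set $\Gamma_u$ is a graph $x_d=F(x',t)$, with $F$ of class $C^1$ in $(x',t)$.

Moreover, there is $\alpha=\alpha(d,\theta)\in(0,1)$ such that, if $(x_0,t_0)\in\calQ_R$ with $R<2$, then
\begin{equation}\label{holder}
|\nabla F(x',t_0)-\nabla F(y',t_0)|\leq C|x'-y'|^\alpha\quad\text{for }|x'-x_0'|,\,|y'-x_0'|\leq 1/C.
\end{equation}
Here $C$ depends only on $d,\theta,\kappa,R,\|f\|_\infty$ and $\|b\|_{C^{0,1}}$.
\end{theorem}

Since $s^\alpha\leq C(-\log_2 s)^{-1}$ for $s\in(0,1)$, this contains \cite[Theorem 1.1]{Z}. That result gives a logarithmic modulus of continuity for $\nabla F$. It also assumes that $\theta$ is at least a dimensional constant, that $u(-e_d,t)$ lies between two positive constants, and that $\partial_tu(-e_d,t)$ is bounded. We do not revisit the application to the Muskat problem in \cite{Z}.

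Under our hypotheses the regularity in time cannot be improved. Indeed, when $f=0$ and $b=0$, the planar front $A'(t)(A(t)-x_d)_+$ is a solution for every $A\in C^1$ with $A'\geq\kappa$; compare \cite{CG}.

\subsection{Literature review}

Viscosity solutions of the classical problem, in which $f$ and $b$ vanish, were introduced by Kim \cite{K03}. Their regularity was studied in \cite{K06,CJK} by enlarging the cone of monotonicity, a method due to Caffarelli \cite{C87,CS}. Chang-Lara and Guillen \cite{CG} proved that flat free boundaries are $C^{1,\alpha}$ in space, using difference quotients and a nonlocal parabolic equation. For \eqref{HS}, Kim and Zhang \cite{KZ} gave conditions that imply cone monotonicity and \eqref{nondeg}, and they suggested that $C^{1,\alpha}$ regularity should hold for smooth $f$ and $b$. The only earlier proof of $C^1$ regularity with a general drift that we know is the one in \cite{Z}, which follows the cone method.

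A second line of work integrates the pressure in time. This device goes back to Baiocchi \cite{Ba} and was applied to Hele-Shaw flow by Elliott and Janovsk\'y \cite{EJ}. Without drift it leads to an obstacle problem. In this way $C^{1,\alpha}$ regularity was deduced in \cite{KZ} from Blank's results \cite{Bl}, for $b=0$ and solutions defined on all of $\bbR^d$. See also \cite{AK} for the flow with gravity, and \cite{CKM} for space-time $C^1$ regularity of weak solutions with a source. Kim and Mellet \cite{KM} identified viscosity solutions with variational ones, for a drift-free initial-boundary value problem, by means of the comparison principle.

\subsection{Ingredients of the proof}

At scale $r$, in a frame moving with the drift, $f$ and $b$ have size $O(r)$. By \eqref{nondeg} the normal velocity is then $(1+O(r))|\nabla u|$. Non-degeneracy is used in a similar way in \cite[Lemma 3.3]{Z}, where a fixed multiplicative constant is lost. If one keeps the factor $1+O(r)$ and integrates in time, then $w=\int u\,dt$ formally satisfies
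\begin{equation}\label{approx}
\Delta w=\chi_{\{w>0\}}+O(r)
\end{equation}
in the region swept by the front. Time has disappeared from \eqref{approx}, and the source and the drift survive only as a bounded error.

The first half of the proof justifies \eqref{approx} for a local viscosity solution. We regularize by sup- and inf-convolution and apply Fatou's lemma, as Julin and Juutinen \cite{JJ} did for the $p$-Laplacian. Convolutions of the interface were used for other purposes in \cite{CG,DGN}. The pointwise input is a version of Caffarelli's lemma on linear behavior at one-sided regular points \cite[Lemma 11.17]{CS}, which we prove.

The second half traps a horizontal translate of $w$ between two vertical translates, and reduces the gap between the latter from one scale to the next. The interior gain comes from Harnack's inequality, as in \cite{C87}. It is carried to the free boundary by Caffarelli's quadratic barrier for the obstacle problem \cite{C98}. Because we use translates in place of derivatives, the error in \eqref{approx} is never differentiated.

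The proof needs no estimate on $u_t$, no boundary Harnack principle, no sup-convolution over balls of variable radius and no intermediate cone lemma. It does not use the comparison principle for \eqref{HS}, or any regularity theorem for free boundaries.

\subsection{Outline}
Section \ref{S2} fixes the notation and collects elementary facts. Section \ref{S3} proves \eqref{approx}. Section \ref{S4} studies the solutions of \eqref{approx} and proves Theorem \ref{T.main}.

\section{Preliminaries}\label{S2}

We set $\Omega_u:=\{u>0\}$ and $\Omega_u(t):=\{u(\cdot,t)>0\}$. The boundary of $\Omega_u(t)$ relative to the spatial domain is $\Gamma_u(t)$, and $\Gamma_u:=\bigcup_t\Gamma_u(t)\times\{t\}$. The operators $\nabla$ and $\Delta$ act on the space variables only. Balls in $\bbR^{d-1}$ are written $B_r'$, and
\[
L:=\max\{1,\cot\theta\},\qquad \calC_r:=B'_r\times(-2Lr,2Lr).
\]
A function $v$ is called \emph{monotone} if $v(y)\geq v(x)$ whenever $x_d-y_d\geq L|x'-y'|$. In Theorem \ref{T.main}, each $u(\cdot,t)$ is monotone. Until Subsection \ref{S.proof}, the positive constants $c,C$ depend only on $d$ and $L$.

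We use the notion of solution from \cite{K03,KZ,Z}. Since we will change frames, we allow $f\geq 0$ and $b$ to be continuous functions of $(x,t)$.

\begin{definition}\label{D.visc}
A continuous $u\geq0$ is a \emph{viscosity solution} of \eqref{HS} if the following hold for every $\phi\in C^{2,1}_{x,t}$. All inequalities are evaluated at $(x_0,t_0)$.
\begin{enumerate}
\item Let $u-\phi$ have a local maximum at $(x_0,t_0)$ relative to $\overline{\Omega_u}\cap\{t\leq t_0\}$. If $u>0$, then $\Delta\phi+f\geq0$. If $(x_0,t_0)\in\Gamma_u$ and $\Delta\phi+f<0$, then $\phi_t\leq|\nabla\phi|^2+b\cdot\nabla\phi$.
\item Let $u-\phi$ have a local minimum at $(x_0,t_0)$ relative to $\{t\leq t_0\}$. If $u>0$, then $\Delta\phi+f\leq0$. If $(x_0,t_0)\in\Gamma_u$, $\nabla\phi\neq0$ and $\Delta\phi+f>0$, then $\phi_t\geq|\nabla\phi|^2+b\cdot\nabla\phi$.
\end{enumerate}
\end{definition}

For every $t$ we have
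\begin{equation}\label{slice}
\Delta u(\cdot,t)=-f\ \text{ in }\Omega_u(t),\qquad \Delta u(\cdot,t)\geq-f\ \text{ everywhere},
\end{equation}
in the viscosity sense, and hence in distributions. The equation follows by testing with $\phi(x)\pm k(t-t_0)^2$ and letting $k\to\infty$. For the inequality, note that a function touching $u(\cdot,t)$ from above at a zero has a local minimum there.

\subsection{Some facts about the Laplacian}

We use the maximum principle and the following three classical results.

\smallskip
\noindent(H) \emph{Harnack's inequality and the gradient estimate} \cite{GT}. If $v\geq0$ and $|\Delta v|\leq K$ in $B_{2r}$, then $\sup_{B_r}(v+r|\nabla v|)\leq C(\inf_{B_r}v+Kr^2)$.

\smallskip
\noindent(S) \emph{Boundary regularity} \cite[Corollary 8.36]{GT}. Let $v\in H^1(D)$ and $\Delta v$ be bounded, and let $v$ vanish on a $C^{1,\alpha}$ portion $\Sigma$ of $\partial D$. Then on compact subsets of $D\cup\Sigma$, the $C^{1,\alpha}$ norm of $v$ is at most a multiple of $\|v\|_\infty+\|\Delta v\|_\infty$. The multiple depends only on $d$, $\alpha$, the $C^{1,\alpha}$ character of $\Sigma$ and the distance to $\partial D\setminus\Sigma$.

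\smallskip
\noindent(Z) \emph{Second differences} \cite[Chapter V, Propositions 8 and 9]{St}, applied after a cut-off. Let $0<\alpha<1$ and let $F$ be $L$-Lipschitz in $B'_{2\rho}$. Suppose that $|F(x'+h)+F(x'-h)-2F(x')|\leq A|h|^{1+\alpha}$ whenever $x'\pm h\in B'_{2\rho}$. Then $\nabla F\in C^\alpha(B'_\rho)$, with a bound depending only on $d,\alpha,\rho,L,A$.

\smallskip
We also need Hopf's lemma and Green's formula, in the following forms.

\begin{lemma}{\rm[Hopf's lemma]}\label{L.hopf}
Let $P$ be a quadratic polynomial on $\bbR^{d-1}$ with $P(0)=0$, $|\nabla P(0)|\leq L$ and $r\|D^2P\|\leq1$. Put $g:=P(x')-x_d$ and $D:=\{g>0\}$. Let $v$ be continuous, with $v\geq0$ and $\Delta v\leq K$ in $D\cap B_{4r}$, and $|\Delta v|\leq K$ in the ball $B_{r/(2L)}(-re_d)\subset D$. Then
\[
\frac{v(-re_d)}{r}\leq C\inf_{D\cap B_r}\frac vg+CKr .
\]
\end{lemma}

\begin{proof}
Scale to $r=1$, and let $m$ be the minimum of $v$ on $B:=\overline{B_{1/(4L)}(-e_d)}$. By (H), $v(-e_d)\leq C(m+K)$. Let $v_1$ be harmonic in $(D\cap B_4)\setminus B$, equal to $1$ on $B$ and to $0$ on $\partial(D\cap B_4)$. Let $v_2$ solve $-\Delta v_2=1$ in $D\cap B_4$ with zero boundary values. The maximum principle gives $v\geq mv_1-Kv_2$. The curvatures of $\partial D$ are at most $1$ in absolute value, so (H) and the usual radial barriers give $v_1\geq cg$ and $v_2\leq Cg$ in $D\cap B_1$. Hence $v/g\geq cm-CK$ there.
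\end{proof}

\begin{lemma}{\rm[Flux through a graph]}\label{L.flux}
Let $G(x')$ be semiconvex or semiconcave. Let $v\geq0$ be continuous on an open set and vanish on $\{x_d\geq G\}$, and let $\varphi\geq0$ be smooth with compact support in that open set. Put
\[
J(s):=\frac1s\int(v\varphi)(x',G(x')-s)\,(1+|\nabla G|^2)\,dx' .
\]
\begin{enumerate}
\item If $\Delta v\geq-\delta$ in $\{x_d<G\}$, where $\delta\geq 0$, then $\limsup_{s\to0}J(s)\leq\int(v\Delta\varphi+\delta\varphi)$.
\item If $\Delta v\leq0$ in $\{x_d<G\}$, then $\liminf_{s\to0}J(s)\geq\int v\Delta\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\sigma<s$, let $\beta$ be the continuous function equal to $0$ on $(-\infty,\sigma]$, equal to $1$ on $[s,\infty)$, and affine in between. Let $G_k$ be mollifications of $G$, and put $\ell:=G_k(x')-x_d$ and $\psi:=\beta(\ell)\varphi$. For large $k$, the function $\psi\geq 0$ has compact support in $\{x_d<G\}$, and its Laplacian is the finite measure
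\[
\Delta\psi=\beta(\ell)\Delta\varphi+\beta'(\ell)\,(2\nabla\varphi\cdot\nabla\ell+\varphi\Delta G_k)+\beta''(\ell)|\nabla\ell|^2\varphi .
\]
The integral $\int v\Delta\psi$ is at least $-\delta\int\varphi$ in case (1), and at most $0$ in case (2).

We integrate each of the three terms against $v$, first in $x_d$, and let $k\to\infty$ and then $\sigma\to0$. The first term gives $\int v\Delta\varphi+o(1)$ as $s\to0$. For the second, note that $\int|\beta'|=1$ and that $\nabla G_k$ and $\Delta G_k$ are bounded in $L^1_{\rm loc}$. So this term is at most a fixed multiple of the supremum of $v$ over $\operatorname{supp}\varphi\cap\{x_d\geq G-s\}$, which is $o(1)$. The third term gives $(\sigma J(\sigma)-sJ(s))/(s-\sigma)$. This tends to $-J(s)$ as $\sigma\to0$, because $v$ vanishes on the graph. Now let $s\to0$.
\end{proof}

\subsection{The free boundary as a graph}\label{S.graph}

Let $v\geq0$ be continuous and monotone on a convex open set, and let $y$ be a point of this set on $\partial\{v>0\}$. Then $v=0$ where $x_d-y_d\geq L|x'-y'|$, and $v>0$ where $x_d-y_d<-L|x'-y'|$. Hence $\{v>0\}$ is the subgraph of an $L$-Lipschitz function in any vertical cylinder whose top and bottom lie in these two cones. For a solution, this graph moves continuously.

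\begin{lemma}\label{L.cont}
Let $u$ be a viscosity solution on the product of a convex open set and an open interval. Assume that $u$ is monotone and satisfies \eqref{nondeg} on this domain. Then $\Gamma_u$ is relatively closed. If $(x_0,t_0)\in\Gamma_u$ and $s>0$, then $\Gamma_u(t)$ meets the segment $x_0+[-s,s]e_d$ for all $t$ near $t_0$.
\end{lemma}

\begin{proof}
At a limit point $(x,t)$ of $\Gamma_u$ we have $u(x,t)=0$, and $u(x-se_d,t)\geq\kappa s$ for small $s$. So $(x,t)\in\Gamma_u$.

For the second claim we may take $s$ small. By continuity, $u(x_0-se_d,t)>0$ for $t$ near $t_0$. Suppose that $u(x_0+se_d,t_k)>0$ along a sequence $t_k\to t_0$. Then $u(\cdot,t_k)$ is positive, hence superharmonic, in $B:=B_{s/(2L)}(x_0)$. Thus $|B|\,u(x_0,t_k)\geq\int_Bu(\cdot,t_k)$. In the limit $0\geq\int_Bu(\cdot,t_0)$, which contradicts $x_0\in\Gamma_u(t_0)$.
\end{proof}

\section{Reduction to an obstacle problem}\label{S3}

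Let $Z:=B_2'\times(-12L,12L)$ and let $I$ be an open interval. Throughout this section, $u$ is a monotone viscosity solution in $Z\times I$ such that
\begin{equation}\label{A}
\Omega_u=\{x_d<F(x',t)\},\qquad u\geq F-x_d,\qquad 0\leq f\leq\delta,\qquad|b|\leq\delta .
\end{equation}
Here $\delta\leq\frac12$, and $F:B_2'\times I\to[-9L,9L]$ is continuous and $L$-Lipschitz in $x'$. For $p=(x',t)$ we write $u(p;x_d):=u(x',x_d,t)$.

\subsection{The velocity law at contact points}

\begin{lemma}{\rm[Slope at a contact point]}\label{L.slope}
Let a quadratic polynomial $P(x',t)$ touch $F$ at $q$ from above (resp.\ below), in the ball of radius $\rho$ about $q$. Put $N:=(-\nabla P(q),1)$. Then the limit
\[
a(q):=\lim_{s\to0^+}s^{-1}u(q;F(q)-s)
\]
exists in $[1,\infty)$. With $b$ evaluated at the free boundary point over $q$,
\begin{equation}\label{law}
P_t(q)\leq a(q)|N|^2-b\cdot N\qquad(\text{resp.\ }\geq).
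\end{equation}
If $P$ touches from below, then also $u(q;F(q)-s)\leq C_1s$ for $0<s\leq1/C_1$, where $C_1$ depends only on $d,L,\rho$ and a bound for $|P_t(q)|+\|D^2P\|$.
\end{lemma}

\begin{proof}
Translate so that $q=0$ and $F(q)=0$. Upper signs refer to contact from above, and lower signs to contact from below. Put $g:=P(x',t)-x_d$ and $D:=\{g(\cdot,0)>0\}$. For small $r$ define
\[
a_r:=\sup_{D\cap B_r}\frac{u(\cdot,0)}{g(\cdot,0)}\qquad\Big(\text{resp.\ }a_r:=\inf_{D\cap B_r}\frac{u(\cdot,0)}{g(\cdot,0)}\Big).
\]
For contact from above, $u=0$ on $\{g\leq0\}$ near the origin. So $a_r$ is finite, by \eqref{slice} and the exterior ball barrier, and $a_r\geq1$ since $u(-se_d,0)\geq s$. For contact from below, $u\geq F-x_d\geq g$, so again $1\leq a_r<\infty$.

\smallskip
\noindent{\bf Step 1.} We prove \eqref{law} with $a_r$ in place of $a(q)$. For $\eta\in(0,\frac12)$ let
\[
\phi:=a_rg\pm\big(\eta g-\Lambda g^2+|x|^2\big).
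\]
Take $\Lambda$ so large that $\pm\Delta\phi(0,0)<-1$. Then take $s<r$ so small that $\pm\Delta\phi<-1$ and $\Lambda|g|\leq\eta$ on $\overline{B_s}\times[-s,s]$. On this set, $\pm(\phi-a_rg)\geq|x|^2$ wherever $g\geq0$.

Consider $v:=\pm(\phi-u)$. At $t=0$ we have $v\geq s^2$ on $\partial B_s\cap\{g\geq0\}$. By continuity, $v(\cdot,t)>0$ on $\partial B_s\cap\{g(\cdot,t)\geq0\}$ for small $|t|$. Moreover $v\geq0$ on $\{g=0\}$, and $v(\cdot,t)$ is superharmonic in $B_s\cap\{g(\cdot,t)>0\}$ by \eqref{slice}. The maximum principle, applied at each time, gives $v\geq0$ on $\{g\geq0\}$ near the origin.

For contact from above, $\{g\geq0\}$ contains $\overline{\Omega_u}$ near the origin. For contact from below, we also have $\phi\leq(a_r-2\eta)g\leq0\leq u$ on $\{g<0\}$. In both cases Definition \ref{D.visc} applies to $\phi$ at the origin. There $\phi_t=(a_r\pm\eta)P_t$ and $\nabla\phi=-(a_r\pm\eta)N$. Dividing by $a_r\pm\eta$ and letting $\eta\to0$ proves the claim.

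\smallskip
\noindent{\bf Step 2.} We identify the slope. As $r\downarrow0$, the numbers $a_r$ decrease in the first case. In the second case they increase, and $a_r\leq|P_t(0)|+1$ by Step 1. Hence they converge to some $a\in[1,\infty)$, and \eqref{law} holds with this $a$.

Since $F$ is $L$-Lipschitz in $x'$, we have $|\nabla P(0)|\leq L$ and $B_{r/(2L)}(-re_d)\subset\Omega_u(0)$. So for small $r$, Lemma \ref{L.hopf} applies to $\pm(a_{4r}g-u)(\cdot,0)$ and gives
\[
\Big|\frac{u(-re_d,0)}r-a_{4r}\Big|\leq C|a_r-a_{4r}|+C\big(1+a_{4r}|\Delta P|\big)r .
\]
Thus $a(q)$ exists and equals $a$. For contact from below, this inequality holds as soon as $4r<\min\{\rho,1\}$ and $r\|D^2P\|\leq1$. Together with $a_{4r}\leq a_r\leq|P_t(0)|+1$, it proves the last assertion.
\end{proof}

\subsection{Sup- and inf-convolutions}\label{S.conv}

Fix a convex open set $U\Subset B_2'\times I$ and a small $\eps>0$. For $p\in U$ and $|x_d|<11L$, define
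\begin{align*}
F^+(p)&:=\max_{|\zeta|\leq1}\big\{F(p+\eps\zeta)-|\zeta|^2\big\},&
u^+(p;x_d)&:=\max_{|\zeta|\leq1}u(p+\eps\zeta;x_d+|\zeta|^2),\\
F^-(p)&:=\min_{|\zeta|\leq1}\big\{F(p+\eps\zeta)+|\zeta|^2\big\},&
u^-(p;x_d)&:=\min_{|\zeta|\leq1}u(p+\eps\zeta;x_d-|\zeta|^2).
\end{align*}
These functions are continuous, and $\{u^\pm>0\}=\{x_d<F^\pm\}$. As $\eps\to0$ we have $F^\pm\to F$ and, since $u$ is non-increasing in $x_d$, also $u^\pm\to u$, both locally uniformly. As $u^+$ is a maximum and $u^-$ a minimum of translates of $u$, \eqref{slice} gives at each time
\begin{equation}\label{subsuper}
\Delta u^+\geq-\delta,\qquad\Delta u^-\leq0\ \text{ in }\{u^->0\}.
\end{equation}

Let $\zeta$ attain the extremum in $F^\pm(p)$, and put $q:=p+\eps\zeta$. Using the same $\zeta$ in the definition of $u^\pm$ gives
\begin{equation}\label{order}
\pm u^\pm(p;F^\pm(p)-s)\geq\pm u(q;F(q)-s)\qquad\text{for }0<s<1 .
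\end{equation}
Since $|\zeta|^2\leq|F(q)-F(p)|$, we have $|\zeta|\leq\frac12$ for small $\eps$, uniformly in $p$. Therefore
\[
P:=F^\pm(p)\pm\eps^{-2}|\cdot-\,p|^2
\]
touches $F$ at $q$ from above (resp.\ below), in a ball of radius $\eps/2$. Likewise, $F(q)\mp\eps^{-2}|\cdot-\,q|^2$ touches $F^\pm$ at $p$ from below (resp.\ above). The second fact shows that $\pm F^\pm$ is semiconvex, hence locally Lipschitz. It also shows that, if $F^\pm$ is differentiable at $p$, then its derivative in $(x',t)$ equals that of $P$ at $q$. By Lemma \ref{L.slope}, for almost every $p$,
\begin{equation}\label{ae}
\pm F_t^\pm(p)\leq\pm\big(a(q)|N|^2-b\cdot N\big),\qquad N=(-\nabla P(q),1)=(-\nabla F^\pm(p),1).
\end{equation}

\subsection{Integration in time}

\begin{proposition}{\rm[Approximate obstacle problem]}\label{P.obst}
Let $t_1<t_2$ belong to $I$. Then
\begin{equation}\label{speed}
F(\cdot,t_2)-F(\cdot,t_1)\geq\tfrac12(t_2-t_1).
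\end{equation}
With $E:=\Omega_u(t_2)\setminus\Omega_u(t_1)$, the function $w:=\int_{t_1}^{t_2}u(\cdot,t)\,dt$ satisfies
\begin{equation}\label{obst}
\frac{\chi_E}{1+\delta}-\delta(t_2-t_1)\leq\Delta w\leq\frac{\chi_E}{1-\delta}\qquad\text{in }\mathcal D'(\calC_2).
\end{equation}
\end{proposition}

\begin{proof}
Since $a(q)\geq1$ and $|N|\geq1$, we have $|b\cdot N|\leq\delta a(q)|N|^2$. So \eqref{ae} gives, almost everywhere and with the $q$ and $N$ belonging to each sign,
\begin{equation}\label{mult}
F_t^+\leq(1+\delta)a(q)|N|^2,\qquad F_t^-\geq(1-\delta)a(q)|N|^2\geq\tfrac12 .
\end{equation}
Integrating the last inequality and letting $\eps\to0$ proves \eqref{speed}.

Let $0\leq\varphi\in C_c^\infty(\calC_2)$. Choose $U$ to contain all $(x',t)$ with $x\in\operatorname{supp}\varphi$ and $t\in[t_1,t_2]$. By \eqref{order} and \eqref{mult}, for almost every $p$,
\begin{align*}
\liminf_{s\to0}\,(1+|\nabla F^+|^2)\frac{u^+(p;F^+-s)}s&\geq\frac{F_t^+}{1+\delta},\\
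\limsup_{s\to0}\,(1+|\nabla F^-|^2)\frac{u^-(p;F^--s)}s&\leq\frac{F_t^-}{1-\delta}.
\end{align*}
The quotients in the first line are non-negative. For fixed $\eps$, those in the second line are bounded uniformly in $p$ and in small $s$, by \eqref{order} and the last assertion of Lemma \ref{L.slope}. Hence Fatou's lemma in $x'$ applies to both lines. Combining it with \eqref{subsuper} and Lemma \ref{L.flux}, we get for almost every $t\in[t_1,t_2]$
\begin{align*}
\int(u^+\Delta\varphi+\delta\varphi)\,dx&\geq\frac1{1+\delta}\int\varphi(x',F^+)F_t^+\,dx',\\
\int u^-\Delta\varphi\,dx&\leq\frac1{1-\delta}\int\varphi(x',F^-)F_t^-\,dx' .
\end{align*}
The integrals on the right are the derivatives of the Lipschitz functions $t\mapsto\int_{\{x_d<F^\pm(x',t)\}}\varphi\,dx$. Integrating over $[t_1,t_2]$ and letting $\eps\to0$ proves \eqref{obst}.
\end{proof}

\section{Regularity of the free boundary}\label{S4}

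Let $\calP(\delta)$ be the class of continuous monotone functions $w\geq0$ on $\calC_2$ such that
\[
0\in\partial\{w>0\}\qquad\text{and}\qquad|\Delta w-\chi_{\{w>0\}}|\leq\delta\quad\text{in }\mathcal D'(\calC_2).
\]
The class is preserved by the rescaling $r^{-2}w(r\,\cdot)$ for $r\leq1$. By Subsection \ref{S.graph}, $\{w>0\}=\{x_d<G(x')\}$ for an $L$-Lipschitz function $G$ with $G(0)=0$. For $h\in\bbR^{d-1}$ and $m\in\bbR$, we denote horizontal and vertical translates by
\[
w^h(x):=w(x'+h,x_d),\qquad w_m(x):=w(x-me_d).
\]

\subsection{Gain up to the boundary}

\begin{lemma}{\rm[Reducing the gap]}\label{L.gain}
There is $\lambda=\lambda(d,L)\in(0,\frac14)$ with the following property. Let $w\in\calP(\delta)$, $|h|\leq\lambda$, $-L\lambda\leq m<M\leq L\lambda$ and $\delta\leq\lambda(M-m)$. If
\[
w_m\leq w^h\leq w_M\quad\text{in }\calC_1,
\]
then $w_{m'}\leq w^h\leq w_{M'}$ in $\calC_{1/4}$ for some interval $[m',M']\subset[m,M]$ of length at most $(1-\lambda)(M-m)$.
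\end{lemma}

\begin{proof}
Put $\omega:=M-m$. We will choose a small $\sigma=\sigma(d,L)$, and then $\lambda\leq\sigma/(2L)$ small in terms of $\sigma$. In particular $\delta\leq\frac12$ and $\omega\leq\sigma$. Constants that depend on $\sigma$ carry it as a subscript.

Since $w(0)=0$, (H) gives $w+|\nabla w|\leq C$ in $\calC_{3/2}$. In the ball $B_{1/(4L)}(-e_d/2)$ we have $w>0$, hence $\Delta w\geq\frac12$. So the supremum of $w$ over this ball is at least $c$, and $w(-e_d)\geq c$ by monotonicity.

\smallskip
\noindent{\bf Step 1.} Interior gain. For small $\sigma$,
\[
\int_\sigma^1(w_M-w_m)(-se_d)\,ds=\int_m^M\big[w(-(1+\mu)e_d)-w(-(\sigma+\mu)e_d)\big]\,d\mu\geq(c-C\sigma)\omega\geq\frac{c\omega}2 .
\]
Hence, for $(v_1,v_2)$ equal to one of the pairs $(w_m,w^h)$ and $(w^h,w_M)$, we have $v_2-v_1\geq c\omega/4$ at some point of
\[
S:=\{x\in\overline{\calC_{3/4}}:\ x_d\leq G(x')-\sigma\}.
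\]
In $\calC_1\cap\{x_d<G-\sigma/2\}$ both $v_1$ and $v_2$ are positive, so the non-negative function $v_2-v_1$ satisfies $|\Delta(v_2-v_1)|\leq2\delta$ there. The set $S$ contains the bottom of $\calC_{3/4}$, and each of its points is joined to the bottom by a vertical segment in $S$. Applying (H) along a chain of balls gives $v_2-v_1\geq c_\sigma\omega-C_\sigma\delta$ on $S$. Recall that $\delta\leq\lambda\omega$ and $v_1\leq C$. For small $\lambda$ we obtain
\[
v_2\geq(1+k)v_1\quad\text{on }S,\qquad\text{where }k:=c_\sigma'\omega\text{ and }0<c'_\sigma\leq1 .
\]
On $\overline{\calC_{3/4}}\setminus S$ we have $v_1\leq v_2$ and $v_1\leq C\sigma$. Thus $(1+k)v_1-v_2\leq C\sigma k$ on all of $\overline{\calC_{3/4}}$. By the gradient bound, the raised function $v:=v_1(\cdot-\sigma ke_d)$ satisfies
\begin{equation}\label{almost}
(1+k)v-v_2\leq C\sigma k\quad\text{on }\overline{\calC_{3/4}},
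\end{equation}
with $C$ independent of $\sigma$. We fix $\sigma$ so small that also $C\sigma\leq1/(64d)$.

\smallskip
\noindent{\bf Step 2.} Propagation to the boundary. Given $y\in\calC_{1/2}$, consider on $\overline{B_{1/4}(y)}\subset\calC_{3/4}$ the function
\[
\Psi(x):=(1+k)v(x)-v_2(x)-\frac k{4d}|x-y|^2 .
\]
We have $\Psi\leq0$ where $v=0$, and $\Psi\leq0$ on $\partial B_{1/4}(y)$ by \eqref{almost}. Where $v>0$,
\[
\Delta\Psi\geq(1+k)(1-\delta)-(1+\delta)-\frac k2\geq\frac k2-3\delta\geq0,
\]
provided $6\lambda\leq c_\sigma'$. The maximum principle gives $\Psi(y)\leq0$. Therefore $v\leq v_2$ in $\calC_{1/2}$.

For the first pair this means $w_{m+\sigma k}\leq w^h$ in $\calC_{1/2}$. For the second pair it gives $w^h\leq w_{M-\sigma k}$ in $\calC_{1/2}-\sigma ke_d\supset\calC_{1/4}$. In either case the new interval has length $(1-\sigma c_\sigma')\omega$, so it suffices to take $\lambda\leq\sigma c_\sigma'$.
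\end{proof}

\subsection{Iteration}

Define $\gamma\in(0,1)$ by $4^{-\gamma}=1-\lambda$.

\begin{corollary}{\rm[Second differences]}\label{C.second}
If $w\in\calP(\delta)$ and $0<|h|\leq\lambda$, then
\[
|G(h)+G(-h)|\leq C\big(|h|^{1+\gamma}+\delta\big).
\]
\end{corollary}

\begin{proof}
Let $n\geq0$ be the largest integer with $4^n|h|\leq\lambda$. For $0\leq j\leq n$ we construct nested intervals $[m_j,M_j]$ such that
\[
w_{m_j}\leq w^h\leq w_{M_j}\ \text{ in }\calC_{4^{-j}},\qquad M_j-m_j\leq\max\big\{2L|h|\,4^{-j\gamma},\ \delta/\lambda\big\}.
\]
By monotonicity we can start with $[-L|h|,L|h|]$. If $M_j-m_j\leq\delta/\lambda$, we keep the interval. Otherwise we apply Lemma \ref{L.gain} to $16^jw(4^{-j}\,\cdot)$, with $4^jh$, $4^jm_j$ and $4^jM_j$.

Now compare the positivity sets of the three translates in $\calC_{4^{-n}}$, along the vertical lines $x'=0$ and $x'=-h$. These sets end at heights of absolute value at most $2L|h|<2L4^{-n}$. It follows that both $G(h)$ and $-G(-h)$ lie in $[m_n,M_n]$. Since $4^{-n}\leq4|h|/\lambda$, the proof is complete.
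\end{proof}

\subsection{Proof of Theorem \ref{T.main}}\label{S.proof}

From now on, $C$ and $r_0>0$ may depend on all the quantities listed in the theorem. Let $(x_0,t_0)\in\Gamma_u\cap\calQ_R$. By Subsection \ref{S.graph}, near this point $\Gamma_u$ is the graph of a continuous function $F(x',t)$ that is $L$-Lipschitz in $x'$.

\smallskip
\noindent{\bf Step 1.} Rescaling. For $r\leq r_0$, the function
\[
u_r(x,t):=\frac1{\kappa r}\,u\Big(x_0+rx-\frac{rt}\kappa\, b(x_0),\ t_0+\frac{rt}\kappa\Big)
\]
is defined on $Z\times(-15L,15L)$. It is monotone and satisfies \eqref{nondeg} with constant $1$. It solves \eqref{HS} with source $rf/\kappa$ and drift $(b-b(x_0))/\kappa$, evaluated at the corresponding point. Both are bounded by $\delta:=Cr\leq\frac12$.

Let $I\subset(-15L,15L)$ be the largest open interval containing $0$ on which $\Gamma_{u_r}(t)$ meets the segment $(-7L,7L)e_d$. It exists by Lemma \ref{L.cont}. By Subsection \ref{S.graph}, $u_r$ satisfies \eqref{A} in $Z\times I$, with a graph $F_r$ such that $F_r(0,0)=0$.

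By \eqref{speed}, $F_r(0,t)$ is increasing and is at most $t/2$ for $t\leq0$. So $t_*:=\inf I\geq-14L$, and $F_r(0,t)$ has a limit $z\in[-7L,0]$ as $t\downarrow t_*$. By Lemma \ref{L.cont}, $ze_d\in\Gamma_{u_r}(t_*)$, and $I$ could be extended if $z>-7L$. Thus $z=-7L$, and there is $T\in(0,12L]$ with $F_r(0,-T)=-6L$.

The set $\Omega_{u_r}(-T)$ does not meet $\calC_2$, and the sets $\Omega_{u_r}(t)$ increase with $t$. Therefore Proposition \ref{P.obst} shows that
\[
w:=\int_{-T}^0u_r(\cdot,t)\,dt\quad\text{belongs to }\calP(13L\delta),\quad\text{with }G=F_r(\cdot,0).
\]

\smallskip
\noindent{\bf Step 2.} Regularity in space. In the original variables, Corollary \ref{C.second} reads
\[
|F(x_0'+h,t_0)+F(x_0'-h,t_0)-2F(x_0',t_0)|\leq Cr\big((|h|/r)^{1+\gamma}+r\big)\qquad\text{for }|h|\leq\lambda r .
\]
For $|h|\leq 1/C$ we may take $r=|h|^{2/3}$. The right side is then at most $C|h|^{1+\alpha}$, with $\alpha:=\gamma/3$. This estimate holds uniformly at all free boundary points in $\calQ_{(R+2)/2}$. So (Z) gives \eqref{holder}.

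\smallskip
\noindent{\bf Step 3.} Regularity in time. Fix $r=r_0$. The change of variables in Step 1 is affine and preserves vertical lines, so it suffices to show that $F_r$ is $C^1$ near the origin. We drop the index $r$, and write $b$ for the rescaled drift.

By Step 2, the functions $F(\cdot,t)$ are uniformly $C^{1,\alpha}$ near the origin. Thus $\nabla F$ is a uniform limit of difference quotients, and so it is continuous in $(x',t)$. By \eqref{slice} and Caccioppoli's inequality, $u(\cdot,t)\in H^1_{\rm loc}$. By (S), the functions $u(\cdot,t)$ are uniformly $C^{1,\alpha}$ up to the graph. Hence the limit defining $a(p)$ exists uniformly for $p$ near the origin, and $a$ is continuous. It follows that
\[
V:=a\,(1+|\nabla F|^2)-b\cdot(-\nabla F,1),
\]
with $b$ evaluated on the graph, is a continuous function of $(x',t)$.

At the contact point $q$ in \eqref{ae} we now have $\nabla P(q)=\nabla F(q)$. So \eqref{ae} says that $\pm F_t^\pm(p)\leq\pm V(q)$ for almost every $p$, where $|q-p|\leq\eps$. Letting $\eps\to0$ gives $F_t=V$ in distributions. Both $\nabla F$ and $F_t$ are continuous, so $F$ is $C^1$. \qed

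\end{document}
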